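\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\slH}{\mathfrak{sl}(H)}

\begin{document}
\title[Nonsurjective maps preserving maximal deviation]{Nonsurjective maps on spaces of bounded observables preserving maximal deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the maps between unital JB-algebras which preserve the maximal deviation of differences, assuming neither linearity nor surjectivity. Apart from two families of algebras, which we also treat, the sign in the theorem of Moln\'ar and Barczy is replaced by a single parameter $t\in[0,1]$. For a quantum system with $n\geq3$ levels, the values $0<t<1$ occur precisely when the target system has at least $n^2-1$ levels. For $n\geq4$ we find all such maps in this critical dimension.
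\end{abstract}
\maketitle

\section{Introduction and Statements of the Results}

Let $H$ be a complex Hilbert space. The bounded observables of the corresponding quantum system form the Jordan algebra $B_s(H)$ of bounded self-adjoint operators. The maximal deviation $\|A\|_v$ of an observable $A$ is the supremum of its standard deviations over all states. Moln\'ar and Barczy \cite{MB} proved that a linear bijection of $B_s(H)$ which preserves this quantity has the form
\begin{equation}\label{E:MB}
\phi(A)=\pm UAU^*+f(A)I,
\end{equation}
where $U$ is unitary or antiunitary and $f$ is a linear functional. By means of the Mazur--Ulam theorem they also described the nonlinear bijections which preserve the semi-metric $d_v(A,B)=\|A-B\|_v$.

Their theorem was extended by Moln\'ar \cite{Mol} to von Neumann algebras and by Hamhalter \cite{Ham} to JBW-algebras, in both cases without a type $I_2$ summand. The most general result we know is due to Roelands and Wortel \cite{RW}. They showed that a linear bijection between arbitrary unital JB-algebras which preserves maximal deviation is, up to a sign and a scalar valued perturbation, a Jordan isomorphism.

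All these results require surjectivity, and without it a new phenomenon appears. For every $t\in[0,1]$ the map
\begin{equation}\label{E:tensor}
A\mapsto tA\otimes I-(1-t)I\otimes A
\end{equation}
preserves maximal deviation, so the two signs in \eqref{E:MB} can be joined by a path of preservers. The aim of this paper is to show that, on the level of numerical ranges, every preserver behaves like one of the maps \eqref{E:tensor}, even if it is not linear.

Let $\A$ be a unital JB-algebra, for instance the self-adjoint part of a unital $C^*$-algebra, and let $S$ be its state space. For $a\in\A$ put
\[
M(a)=\max\sigma(a),\qquad D(a)=M(a)+M(-a),
\]
and let $W(a)=\{\omega(a):\omega\in S\}=[-M(-a),M(a)]$ be the set of mean values of $a$. It is known \cite{MB,RW} that
\[
\|a\|_v=\sup_{\omega\in S}\bigl(\omega(a^2)-\omega(a)^2\bigr)^{1/2}=D(a)/2.
\]
A map $\phi$ is called a \emph{$d_v$-isometry} if $\|\phi(a)-\phi(b)\|_v=\|a-b\|_v$ for all $a,b$. The \emph{rank} of $\A$ is the supremum of the sizes of finite families of mutually orthogonal pure states.

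A spin factor is a JB-algebra $\V=\R1\oplus N$, where $N$ is a real Hilbert space of dimension at least 2 and $\sigma(\lambda1+v)=\{\lambda\pm|v|\}$. We say that $\A$ is \emph{of spin type} if it is isomorphic to $\V$ or to $\V\oplus\R$ for some spin factor $\V$. The only $C^*$-algebras with such a self-adjoint part are $M_2(\C)$ and $M_2(\C)\oplus\C$. Our main result reads as follows.

\begin{theorem}\label{T:main}
Let $\A,\B$ be unital JB-algebras and suppose that $\A$ is not of spin type. A map $\phi:\A\to\B$ (neither linearity nor surjectivity is assumed) is a $d_v$-isometry if and only if there are $t\in[0,1]$ and a function $f:\A\to\R$ such that
\begin{equation}\label{E:main}
W(\phi(a)-\phi(b))=tW(a-b)+(1-t)W(b-a)+f(a)-f(b)
\end{equation}
for all $a,b\in\A$. If $\phi$ is linear, then $f$ can be chosen linear. If the rank of $\A$ is at least 3, then $t$ is unique.
\end{theorem}

We call $t$ the \emph{parameter} of $\phi$. The point of the theorem is that $t$ does not depend on $a$ and $b$. In particular, for $\dim H\geq3$ a linear map $\phi:B_s(H)\to B_s(K)$ preserves maximal deviation exactly when
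\[
\phi(A)=\Psi\bigl(tA\otimes I-(1-t)I\otimes A\bigr)+f(A)I,
\]
where $f$ is linear and $\Psi$ is a unital linear map, isometric for the operator norm, defined on the span of $I$ and the range of \eqref{E:tensor}. One might hope for a formula $\phi=t\psi_1-(1-t)\psi_2+f(\cdot)I$ with unital positive linear maps $\psi_1,\psi_2$. This is false, as we show in Remark~\ref{R:nodec}.

The algebras of spin type are true exceptions. Their additional preservers come from sets of constant width in $N$. Let $\pi:\A\to N$ denote the projection along the centre.

\begin{theorem}\label{T:spin}
Let $\A$ be $\V$ or $\V\oplus\R$, and let $\B$ be a unital JB-algebra. A map $\phi:\A\to\B$ is a $d_v$-isometry if and only if \eqref{E:main} holds with the term $h(\pi(a-b))$ added to its right hand side, where $h:N\to\R$ is an odd function such that $v\mapsto c|v|+h(v)$ is sublinear. Here $c=1$ for $\A=\V$, and $c=\min\{t,1-t\}$ for $\A=\V\oplus\R$.

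Every such pair $(t,h)$ arises from a linear map into some commutative algebra $C(\Omega)$. The conclusion of Theorem~\ref{T:main} fails for every algebra of spin type.
\end{theorem}

Next we ask when the values $0<t<1$ can occur. The first answer is that the range must be far from the whole space.

\begin{theorem}\label{T:codim}
Let $\A,\B$ be unital JB-algebras and let the rank of $\A$ be at least $n$, where $n\geq3$. Let $\phi:\A\to\B$ be a linear map which preserves maximal deviation and whose range has codimension less than $n(n-2)$. Then there are a unital linear isometry $\psi:\A\to\B$ and a linear functional $f$ such that
\[
\phi(a)=\pm\psi(a)+f(a)1\qquad(a\in\A).
\]
\end{theorem}

The bound is sharp, as the map $(a_i)\mapsto(2a_i/3-a_j/3)_{i\neq j}$ from $\R^n$ to $\R^{n(n-1)}$ shows. If $\phi$ is onto, then so is $\psi$, and hence $\psi$ is a Jordan isomorphism \cite{WY}. Thus in rank at least 3 the theorem of Roelands and Wortel is the case of codimension zero. (In rank 2 their theorem concerns only isometries of Hilbert spaces.)

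If the rank is infinite, any finite codimension is allowed. Mori \cite{Mori} has recently described the norm isometries of finite corank between self-adjoint parts of $C^*$-algebras, and Theorem~\ref{T:codim} makes his results applicable. They imply that for infinite dimensional $H$ a unital linear isometry of $B_s(H)$ of finite corank is a Jordan automorphism. So in infinite dimension \eqref{E:MB} holds for every linear preserver whose range has finite codimension.

Our last result concerns matrices. For $\dim H=n<\infty$ let $\slH$ be the space of trace zero operators on $H$ with the Hilbert--Schmidt inner product. Define $\Delta_t:B_s(H)\to B_s(\slH)$ by
\[
\Delta_t(A)T=tAT-(1-t)TA-\tfrac1n\tr\bigl(tAT-(1-t)TA\bigr)I .
\]

\begin{theorem}\label{T:dim}
Let $H,K$ be complex Hilbert spaces, $3\leq n=\dim H<\infty$, and let $0<t<1$. There exists a $d_v$-isometry $\phi:B_s(H)\to B_s(K)$ with parameter $t$ if and only if $\dim K\geq n^2-1$.

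If $n\geq4$ and $\dim K=n^2-1$, then for every such $\phi$ there are a unitary or antiunitary operator $U:\slH\to K$, an operator $X\in B_s(K)$ and a function $f:B_s(H)\to\R$ such that
\[
\phi(A)=U\Delta_t(A)U^*+X+f(A)I\qquad(A\in B_s(H)).
\]
\end{theorem}

The second statement fails for $n=3$; see Remark~\ref{R:three}. By the first one, for $\dim K\leq n^2-2$ every linear preserver is, up to a sign and a scalar valued perturbation, a unital norm isometry. Such isometries were studied by Cheung, Li and Poon \cite{CLP}, who determined them for $\dim K\leq2n-2$. No description of them is known in general \cite{Mori}.

\section{Proofs}

Throughout we write $s=1-t$. Our first lemma replaces the Mazur--Ulam theorem. The functions $k_w$ in its proof are Busemann functions, and their use at points of smoothness goes back to Figiel \cite{Fig}. A similar conclusion was obtained for periodic projective Finsler metrics, under quite different hypotheses, by \'Alvarez Paiva and Barbosa Gomes \cite{AB}.

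\begin{lemma}\label{L:lin}
Let $D$ be a semi-norm on a real vector space $X$. Suppose that $d:X\times X\to\R$ satisfies
\[
d(a,c)\leq d(a,b)+d(b,c),\qquad d(a,b)+d(b,a)=D(a-b).
\]
Then there are a function $f:X\to\R$ and a sublinear function $p$ on $X$ with $0\leq p\leq D$ and $p(a)+p(-a)=D(a)$ such that
\[
d(a,b)=p(a-b)+f(a)-f(b)\qquad(a,b\in X).
\]
\end{lemma}

\begin{proof}
Passing to $d(a,b)+d(b,0)-d(a,0)$, we may assume that $0\leq d(a,b)\leq D(a-b)$. Then $d$ is $D$-Lipschitz in both variables. Adding the triangle inequality to its reversed form, we get
\begin{equation}\label{E:defect}
0\leq d(a,b)+d(b,c)-d(a,c)\leq D(a-b)+D(b-c)-D(a-c).
\end{equation}
The main part of the proof is the identity
\begin{equation}\label{E:par}
d(a+u+v,a+v)-d(a+u,a)=d(a+u+v,a+u)-d(a+v,a).
\end{equation}
Pulling $d$ back by an affine map, we may suppose that $X=\R^2$ and $a=0$. Call $w\neq0$ smooth if $D$ has a derivative $\ell_w$ at $w$. The nonsmooth points lie on countably many lines through $0$. By continuity and a change of coordinates, we may assume that $u=(1,0)$ and $v=(0,1)$ and that both are smooth.

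Let $w$ be smooth, so that $D(rw+x)-rD(w)\to\ell_w(x)$ as $r\to\infty$. Apply \eqref{E:defect} to the triples $(rw,x,-r'w)$ and $(rw,0,-r'w)$ and subtract. We see that
\[
\bigl(d(x,-r'w)-d(0,-r'w)\bigr)-\bigl(d(rw,0)-d(rw,x)\bigr)\to0
\]
as $r,r'\to\infty$ independently. Hence the two brackets have a common limit $k_w(x)$. The first one gives $k_w(x)-k_w(y)\leq d(x,y)$. Using the second one for $w$ and the first one for $-w$, we get $k_w-k_{-w}=\ell_w$. These two facts imply
\[
0\leq d(x,y)-k_w(x)+k_w(y)\leq D(x-y)-\ell_w(x-y).
\]
In particular,
\begin{equation}\label{E:calib}
d(y+rw,y)=k_w(y+rw)-k_w(y)\qquad(r\geq0),
\end{equation}
and for smooth $w,w'$ we have, almost everywhere,
\begin{equation}\label{E:der}
0\leq\partial_w(k_w-k_{w'})\leq(\ell_w-\ell_{w'})(w)\leq(\ell_w-\ell_{w'})(w-w').
\end{equation}

Let $\mathcal T$ be the set of Schwartz functions on $\R$ whose Fourier transform has compact support contained in $(0,\infty)$ or in $(-\infty,0)$. Take $\theta=\theta_1\otimes\theta_2$ with $\theta_1,\theta_2\in\mathcal T$. For a suitable sign $\varepsilon$ we have $\xi\cdot w\neq0$ for all $\xi$ in the support of $\hat\theta$ and all $w$ in the segment $[u,\varepsilon v]$. Dividing $\hat\theta$ by $i\xi\cdot w$, we can write $\theta=\partial_w\theta_w$ with $\|\theta_w\|_1\leq C$, where $C$ does not depend on $w$.

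Choose smooth points $w_j=u+\tau_j(\varepsilon v-u)$ with $0=\tau_0<\dots<\tau_m=1$ and $\tau_{j+1}-\tau_j\leq\delta$. By \eqref{E:der},
\[
\|\theta*(k_u-k_{\varepsilon v})\|_\infty\leq C\sum_j(\tau_{j+1}-\tau_j)(\ell_{w_{j+1}}-\ell_{w_j})(\varepsilon v-u)\leq2C\delta D(\varepsilon v-u),
\]
because the terms $(\ell_{w_{j+1}}-\ell_{w_j})(\varepsilon v-u)$ are nonnegative and their sum telescopes. As $\delta$ is arbitrary and $\theta*\ell_v=0$, the Lipschitz function $G=k_u-k_v$ satisfies $\theta*G=0$.

A bounded continuous function on $\R$ whose convolution with every element of $\mathcal T$ vanishes is constant, since its Fourier transform is supported at $0$. The convolution of $G$ with $\theta_2$ in the second variable is bounded, as $\int\theta_2=0$. So it does not depend on the first variable. Consequently, the bounded function $y\mapsto G(1,y)-G(0,y)$ is annihilated by every $\theta_2\in\mathcal T$, and hence it is constant. Thus $G(u+v)-G(v)-G(u)+G(0)=0$, which by \eqref{E:calib} is \eqref{E:par}.

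We return to the general space $X$. Let $\mu$ be an invariant mean on its additive group, and write $\mu_v$ for the mean in the variable $v$. Put
\[
p(u)=\mu_v\,d(v+u,v),\qquad f(a)=\mu_v\bigl(d(v,0)-d(a+v,a)\bigr).
\]
Both functions of $v$ are bounded. Taking the mean of \eqref{E:par}, we obtain $p(u)-d(a+u,a)=f(a)-f(a+u)$, which is the required formula. Clearly $0\leq p\leq D$ and $p(u)+p(-u)=D(u)$. By \eqref{E:defect}, $p$ is subadditive, and it is additive on every ray from $0$. Being nonnegative, it is positively homogeneous.
\end{proof}

We recall some standard facts on JB-algebras (see \cite{AS,HS}). The states of $\A$ are the normal states of the JBW-algebra $\A^{**}$. The pure states $\omega_x$ correspond to the atoms (minimal projections) $x$ of $\A^{**}$. Here $\omega_x$ is the only state with value 1 at $x$, and $U_xa=\omega_x(a)x$, where $U_x$ is the quadratic representation. If the rank exceeds $k$, then for any $k$ atoms there is an atom orthogonal to all of them. If the rank is finite, then $\A=\A^{**}$ is a finite direct sum of factors. The algebras of rank at most 3 are
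\[
\R,\quad\R^2,\quad\V,\quad\R^3,\quad\V\oplus\R,\quad H_3(\mathbb F)\quad(\mathbb F=\R,\C,\mathbb H,\mathbb O).
\]
We shall also use Gleason's theorem in the form given by Bunce and Wright \cite{BW}: a nonnegative function on the projections of $H_3(\mathbb F)$ which is additive on orthogonal pairs extends to a linear functional.

The next lemma determines the convex sets whose difference set is $S-S$. As in \cite{RW}, we work with differences of orthogonal pure states.

\begin{lemma}\label{L:sub}
Let $p$ be a sublinear function on $\A$ with $0\leq p\leq D$ and $p(a)+p(-a)=D(a)$. Then there are $t\in[0,1]$ and a linear functional $F$ such that
\[
p(a)=tM(a)+sM(-a)+F(a)+h(\pi a)\qquad(a\in\A),
\]
where $h$ is as in Theorem~\ref{T:spin} if $\A$ is of spin type, and the last term is absent otherwise.
\end{lemma}

\begin{proof}
The case $\A=\R$ is trivial, so let the rank be at least 2. The set $C=\{k\in\A^*:k\leq p\}$ is convex and weak$^*$ compact, its support function is $p$, and its elements vanish at 1. Comparing support functions, we have $C-C=S-S$. For each unordered pair of orthogonal atoms $x,y$ choose $k_{xy},k_{yx}\in C$ with
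\[
k_{xy}-k_{yx}=\omega_x-\omega_y.
\]
If $\omega_x(a)=M(a)$ and $\omega_y(-a)=M(-a)$, then the inequalities $k_{xy}(a)\leq p(a)$ and $k_{yx}(-a)\leq p(-a)$ add up to an equality, so
\begin{equation}\label{E:attain}
p(a)=k_{xy}(a).
\end{equation}
For every $a\in\A$ such a pair $x,y$ exists. Indeed, for nonscalar $a$ the Krein--Milman theorem provides the pure states, and their atoms lie under orthogonal spectral projections of $a$.

Given $t$, put $F(x,y)=k_{xy}-t\omega_x+s\omega_y$. This is symmetric in $x,y$, and \eqref{E:attain} becomes
\begin{equation}\label{E:attain2}
p(a)=tM(a)+sM(-a)+F(x,y)(a).
\end{equation}
This settles the case $\A=\R^2$. If $\A=\V$, then $p(\lambda1+v)=p(v)=|v|+h(v)$ with $h$ odd, and we may take $t=1/2$ and $F=0$. From now on the rank is at least 3.

Let $y,z$ be atoms orthogonal to the atom $x$. Write
\[
k_{xy}-k_{zx}=\omega-\rho,\qquad k_{xz}-k_{yx}=\omega'-\rho'
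\]
with states $\omega,\omega',\rho,\rho'$. The sum of these functionals is $2\omega_x-\omega_y-\omega_z$. Evaluation at $x$ shows that $\omega=\omega'=\omega_x$, so $\rho+\rho'=\omega_y+\omega_z$. Therefore
\begin{equation}\label{E:key}
k_{xy}-k_{xz}=\omega_z-\rho\quad\text{for a state }\rho\leq\omega_y+\omega_z.
\end{equation}

Now let $x,y,z$ be mutually orthogonal. The functionals
\[
g_1=k_{xy}-k_{xz},\qquad g_2=k_{yz}-k_{yx},\qquad g_3=k_{zx}-k_{zy}
\]
have sum zero. By \eqref{E:key} they are invariant under composition with $U_{y+z}$, $U_{z+x}$ and $U_{x+y}$, respectively. Composing their sum with $U_{y+z}$, we get $g_1=-g_2\circ U_z-g_3\circ U_y$. So $g_1$ is a combination of $\omega_y$ and $\omega_z$ which vanishes at 1, that is, $g_1=s_1(\omega_z-\omega_y)$. Likewise $g_2=s_2(\omega_x-\omega_z)$ and $g_3=s_3(\omega_y-\omega_x)$. As the sum is zero, $s_1=s_2=s_3$. Hence
\begin{equation}\label{E:triple}
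k_{xy}-k_{xz}=s(x,y,z)(\omega_z-\omega_y),
\end{equation}
where $s(x,y,z)$ is symmetric in its arguments and, by \eqref{E:key}, lies in $[0,1]$. We are going to show that it is a constant $s$. With $t=1-s$, \eqref{E:triple} will then say that
\begin{equation}\label{E:F}
F(x,y)=F(x,z)\quad\text{for mutually orthogonal }x,y,z.
\end{equation}

{\sc Case I.} Suppose that the rank is at least 4. Then every symmetric function $F$ of orthogonal pairs of atoms which satisfies \eqref{E:F} is constant. Indeed, if $y,y'\perp x$, choose $z\perp x,y,y'$ to get $F(x,y)=F(x,z)=F(x,y')$. So $F$ depends only on its first argument, and by symmetry it takes equal values at orthogonal atoms. Any two atoms are orthogonal to a third one, and the claim follows.

We have $s(x,y,z)=(k_{xz}-k_{xy})(y)$. If $z,z'\perp x,y$, then \eqref{E:key} gives $(k_{xz}-k_{xz'})(y)=0$. Thus $s(x,y,z)$ is a symmetric function of $x,y$ alone, and it has the property \eqref{E:F}. So it is constant. Then $F(x,y)$ is constant too, and \eqref{E:attain2} completes the proof.

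{\sc Case II.} Suppose that the rank is 3. Call a triple of orthogonal atoms a frame. Let $(x,y,z)$ and $(x,y',z')$ be frames with constants $s$ and $s'$. By \eqref{E:triple},
\[
s(\omega_z-\omega_y)-s'(\omega_{z'}-\omega_{y'})=(k_{xy}-k_{xy'})-(k_{xz}-k_{xz'}).
\]
By \eqref{E:key} the right hand side is nonpositive at $z'$. Hence
\[
s(\omega_z-\omega_y)(z')\leq s'.
\]
The algebra $U_{1-x}\A$ is either $\R^2$, in which case the two frames coincide up to order, or a spin factor. In the latter case $z-y=u$ and $z'-y'=u'$ are unit vectors of its Hilbert space, and the inequality reads $s\langle u,u'\rangle\leq s'$. By symmetry, $|s-s'|\leq|u-u'|^2/2$. Subdividing an arc from $u$ to $u'$, we get $s=s'$. Since any two atoms are orthogonal to a third one, $s$ is the same for all frames.

By \eqref{E:attain2} and \eqref{E:F}, the continuous function $g(a)=p(a)-tM(a)-sM(-a)$ is linear on the span of each frame. For $\A=\R^3$ we are done. For $\A=H_3(\mathbb F)$, add a large multiple of the trace to $g$ and apply Gleason's theorem to see that $g$ is linear.

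Finally, let $\A=\V\oplus\R$. The span of a frame is the sum of the centre and a line in $N$. So $g(a)=g(a-\pi a)+h(\pi a)$, where the first term is linear and $h=g|_N$ is odd and homogeneous. Let $e$ be the central atom. For $v\in N$ with $|v|\leq r$ we have
\[
p(v+re)=s|v|+h(v)+r(t+g(e)),\qquad p(v-re)=t|v|+h(v)+r(s-g(e)).
\]
As $r$ is arbitrary, both $s|v|+h(v)$ and $t|v|+h(v)$ are convex.
\end{proof}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:spin}]
The sufficiency follows by comparing the lengths of the intervals. Conversely, if $\phi$ is a $d_v$-isometry, then Lemma~\ref{L:lin} applies to $d(a,b)=M(\phi(a)-\phi(b))$. Together with Lemma~\ref{L:sub} it gives
\[
M(\phi(a)-\phi(b))=tM(a-b)+sM(b-a)+h(\pi(a-b))+f(a)-f(b),
\]
where the $h$-term is present only for algebras of spin type. This is the equality of the right endpoints. Interchanging $a$ and $b$, we get that of the left endpoints. If $\phi$ is linear, then $f(a)-f(b)$ is a positively homogeneous function of $a-b$, so $f-f(0)$ is linear.

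If \eqref{E:main} holds for two values of $t$, then $g(a)=M(a)-M(-a)$ is additive, hence linear. Then $S=g-S$, so the same formula for $g$ holds on $\A^{**}$. If the rank is at least 3, then $1$ is the sum of three nonzero projections $e_i\in\A^{**}$. But $g(e_i)=1$ and $g(1)=2$, a contradiction.

It remains to prove the last two assertions of Theorem~\ref{T:spin}. Given $(t,h)$, the function $p(a)=tM(a)+sM(-a)+h(\pi a)$ is sublinear. For $\V$ this is clear. For $\V\oplus\R$ it follows by writing
\[
p(a)=(t-c)M(a)+(s-c)M(-a)+c\bigl(D(a)-|\pi a|\bigr)+\bigl(c|\pi a|+h(\pi a)\bigr)
\]
and noting that $D(a)-|\pi a|=\max\{|v|,|\lambda-\mu|\}$ for $a=(\lambda1+v,\mu)$. The evaluation map $\phi$ from $\A$ into $C(\Omega)$, where $\Omega=\{k\in\A^*:k\leq p\}$, satisfies $M\circ\phi=p$.

Take $t=1/2$ and $h(v)=\varepsilon\langle v,u\rangle^3/|v|^2$ with a unit vector $u\in N$. For small $\varepsilon>0$ the function $c|v|+h(v)$ is convex, as one sees from its Hessian. The resulting map does not satisfy \eqref{E:main}. Indeed, $M(v)=M(-v)=|v|$ on $N$, so \eqref{E:main} would force $h$ to be additive.
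\end{proof}

\begin{remark}\label{R:nodec}
Let $e_1,e_2,e_3\in H$ be orthonormal, and let $S_1,S_2,S_3$ be trace zero self-adjoint unitaries on $\C^2$ with sum zero. The map $\chi(A)=\frac12\sum_j\langle Ae_j,e_j\rangle S_j$ satisfies $\|\chi(A)\|\leq D(A)/2$. So
\[
\phi(A)=\tfrac12(A\otimes I-I\otimes A)\oplus\chi(A)
\]
preserves maximal deviation. Suppose that $\phi=t\psi_1-s\psi_2+f(\cdot)I$ with unital positive linear maps $\psi_i$. Then $W(\phi(A))$ is contained in, and hence equal to, $tW(A)-sW(A)+f(A)$. So $t=1/2$ and $f=0$. Let $Q_j$ be the compression of $\psi_1(e_je_j^*)$ to $\C^2$. Then $Q_j\geq0$ and $Q_j\geq S_j$, so $\tr Q_j\geq1$. This contradicts $Q_1+Q_2+Q_3\leq I$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:codim}]
By the Hahn--Banach theorem we may subtract a scalar valued linear map from $\phi$ so that $p=M\circ\phi\geq0$. Then $\phi$ is bounded and we can use the notation of the proof of Lemma~\ref{L:sub}. The set $C$ is the image under $\phi^*$ of the state space of $\B$. Since $C-C=S-S$, the map $\phi^{**}$ also preserves $D$.

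Assume that $0<t<1$. Let $E$ be the span of $n$ orthogonal atoms $x_1,\dots,x_n$. For $i\neq j$ choose states $\tau_{ij}$ of $\B$ with
\[
\tau_{ij}\circ\phi=k_{x_ix_j}=t\omega_{x_i}-s\omega_{x_j}+F,
\]
where $F$ does not depend on $i,j$ by \eqref{E:F}. If $a\in E$ is close to $x_i-x_j$, then $(\tau_{ij}-\tau_{ji})(\phi^{**}a)=D(a)=D(\phi^{**}a)$. Thus $\tau_{ij}(\phi^{**}a)=M(\phi^{**}a)$, and $\phi^{**}a$ has variance zero in the state $\tau_{ij}$. The variance is a quadratic form in $a$, so it vanishes for all $a\in E$.

Pick $a\in E$ for which the numbers $\tau_{ij}(\phi^{**}a)$ are distinct. On the polynomials in $\phi^{**}a$ the states $\tau_{ij}$ act as evaluations at distinct points, so they are linearly independent. Their differences span a space of dimension $n(n-1)-1$, which $\phi^*$ maps into a space of dimension $n-1$. Hence a space of functionals of dimension at least $n(n-2)$ annihilates both $1$ and the range of $\phi$. This contradicts the hypothesis.

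So $t\in\{0,1\}$. If $\A=\V\oplus\R$, then $c=0$, and $h$ is odd and sublinear, hence linear. In every case we obtain a linear functional $f$ and a sign such that $\psi=\pm(\phi-f(\cdot)1)$ satisfies $W(\psi(a))=W(a)$ for all $a$. Thus $\psi$ is a unital isometry.
\end{proof}

From now on $3\leq n=\dim H<\infty$ and $0<t<1$. We write $P_X$ for the projection onto a subspace $X$, and $[x,y]$ for the span of $x$ and $y$. In such notation a vector stands for the line it spans. Put
\[
p(A)=tM(A)+sM(-A),\qquad\mathcal N=\{xy^*:x,y\in H,\ x\perp y\}\subset\slH.
\]
For orthonormal $x,y$ and $T=xy^*$ we have
\begin{equation}\label{E:form}
\langle\Delta_t(A)T,T\rangle=t\langle Ax,x\rangle-s\langle Ay,y\rangle .
\end{equation}
We need the following instance of the usual polarization principle for holomorphic maps.

\begin{lemma}\label{L:pol}
If a sesquilinear form $\beta$ on $\slH$ satisfies $\beta(T,T)=0$ for all $T\in\mathcal N$, then $\beta=0$.
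\end{lemma}

\begin{proof}
Fix $0\neq T\in\mathcal N$. The function $\beta(gTg^{-1},g'Tg'^{-1})$ on $GL(H)\times GL(H)$ is holomorphic in $g$, antiholomorphic in $g'$, and zero for $g=g'$. So it vanishes identically. The conjugates of $T$ span $\slH$.
\end{proof}

The last lemma contains the linear case of Theorem~\ref{T:dim}.

\begin{lemma}\label{L:rigid}
Let $\phi:B_s(H)\to B_s(K)$ be linear with $M\circ\phi=p$. Suppose that $\dim K\leq n^2-1$, and that $\dim K\leq7$ if $n=3$. Then $\dim K=n^2-1$ (so $n\geq4$), and $\phi=U\Delta_t(\cdot)U^*$ for a unitary or antiunitary operator $U:\slH\to K$.
\end{lemma}

\begin{proof}
The plan is as follows. We show that the top eigenvector of $\phi(P_x-P_y)$ depends linearly or conjugate-linearly on each of $x$ and $y$. If the two types agree, we find $n^2$ orthogonal vectors in $K$, which is impossible. If they differ, the eigenvector is a linear function of $xy^*$, and this function is $U$.

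Extend $\phi$ to a complex-linear map on $B(H)$. For nonzero orthogonal subspaces $X,Y$ of $H$ put
\[
E(X,Y)=\ker\bigl(\phi(P_X-P_Y)-I\bigr)\neq\{0\}.
\]
For a unit vector $v\in K$ the functional $\langle\phi(\cdot)v,v\rangle$ is dominated by $p$, so it equals $t\omega-s\rho$ with states $\omega,\rho$. We have $v\in E(X,Y)$ exactly when $\omega(P_X)=\rho(P_Y)=1$. Hence $E(X,Y)$ increases with $X$ and $Y$. Moreover:
\begin{itemize}
\item[(E)] if $A\in B_s(H)$ acts as a scalar $\alpha$ on $X$ and as a scalar $\beta$ on $Y$, then $\phi(A)$ acts as $t\alpha-s\beta$ on $E(X,Y)$.
\end{itemize}
Indeed, for small $\varepsilon$ the quadratic form of $\phi(P_X-P_Y+\varepsilon A)$ attains its maximum $1+\varepsilon(t\alpha-s\beta)$ at every unit vector of $E(X,Y)$, so these are eigenvectors.

For an orthonormal basis $e_1,\dots,e_n$ write $P_i=P_{e_i}$ and $E_{ij}=E(e_i,e_j)$. By (E), the $n(n-1)$ spaces $E_{ij}$ are mutually orthogonal. Let $R$ be the orthogonal complement of their sum. It is invariant under all $\phi(P_i)$, and $\dim R\leq n-1$. For $n=3$ we have $\dim R\leq1$.

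The orthonormal bases form a connected real-analytic manifold. We say that a property holds generically if it holds outside the zero set of a nonzero analytic function. An upper bound for the dimension of the kernel of an analytic matrix function holds generically if it holds at one point. Since $\dim K<2n(n-1)$, generically all $E_{ij}$ are one-dimensional.

We have $\dim E(X,y)\geq2$ for every plane $X$ and every unit vector $y\perp X$, and we claim that equality holds generically. Otherwise it never holds. Take a basis with all $E_{ij}$ one-dimensional. On the sum of these lines the eigenvalue 1 of $\phi(P_i+P_j-P_k)$ has multiplicity 2. So $R$ contains a nonzero vector $r_{ij,k}\in E([e_i,e_j],e_k)$ for all distinct $i,j,k$.

If $n=3$, then by (E) each $\phi(P_k)$ acts as $-s$ on the line $R$. As $\phi(I)=(t-s)I$, we get $t-s=-3s$, which is absurd. If $n\geq4$, consider the vectors $r_{12,k}$ $(k\neq1,2)$ and $r_{34,k}$ $(k\neq3,4)$. Each family is orthogonal, by (E) applied to the $P_k$. The two families are orthogonal to each other, by (E) applied to $P_1+P_2$. Thus $\dim R\geq2n-4\geq n$, a contradiction. This proves the claim.

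Applying the claim to $-\phi$, which interchanges $t$ and $s$, we get the same for the spaces $E(x,Y)$. So generically all the spaces $E([e_i,e_j],e_k)$ and $E(e_k,[e_i,e_j])$ are two-dimensional. We call such bases regular. They form a dense open set.

Suppose that $\dim X=\dim E(X,y)=2$. For each orthonormal basis $x,z$ of $X$, the space $E(X,y)$ is the orthogonal sum of the lines $E(x,y)$ and $E(z,y)$, and $t^{-1}\phi(P_x)$ acts on it as the projection onto the first line. So $t^{-1}\phi$ induces a Jordan isomorphism of $B_s(X)$ onto $B_s(E(X,y))$. Hence there is a unitary or antiunitary operator $V:X\to E(X,y)$ such that $Vx$ spans $E(x,y)$ and, for $Z\in B(X)$,
\[
\phi(Z)V=tVZ\quad\text{or}\quad\phi(Z)V=tVZ^*,
\]
respectively. In the first case $\phi(xz^*)$ annihilates $E(x,y)$, and in the second case $\phi(zx^*)$ does. In the same way, if $\dim Y=\dim E(x,Y)=2$, we get $V':Y\to E(x,Y)$, with $-s$ in the place of $t$.

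The adjugate $\Pi$ of $I-\phi(P_1-P_2)$ is an analytic function of the basis. It is a nonzero multiple of the projection onto $E_{12}$ if $\dim E_{12}=1$, and it is zero otherwise. At each regular basis one of $\phi(e_1e_3^*)\Pi$ and $\phi(e_3e_1^*)\Pi$ vanishes, so one of them vanishes identically. Therefore either all the maps $V$ are linear, or all are conjugate-linear. The same holds for the maps $V'$. Conjugating $\phi$ by an antiunitary operator on $K$ if necessary, we assume that all $V$ are linear.

{\sc Case I.} Suppose that all $V'$ are linear. By the argument just given, $\phi(xz^*)E(y,x)=0$ whenever $x,y,z$ are orthonormal and $\dim E(y,x)=1$. Fix a regular basis and distinct $i,j,k$.

Take $V:[e_j,e_k]\to E([e_j,e_k],e_i)$. The sesquilinear map $(y,z)\mapsto\phi(e_iz^*)Vy$ vanishes on orthogonal pairs, so it is $\langle y,z\rangle$ times a fixed vector. Hence the subspace
\[
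L_i=\phi(e_iy^*)E(y,e_i)
\]
does not depend on the unit vector $y\in[e_j,e_k]$. In particular, $L_i=\phi(e_ie_j^*)E_{ji}$ for every $j\neq i$.

Next let $X=[e_i,e_j]$, and let $E_X$ be the span of all $E(x,y)$ with orthonormal $x,y\in X$. Take $V':X\to E(e_k,X)$ and consider the bilinear map $\Gamma(x,y)=\phi(xe_k^*)V'y$ on $X\times X$. If $(x,y)$ is an orthonormal basis of $X$ close to $(e_i,e_j)$, then the modified basis of $H$ is regular. So $\phi(xe_k^*)$ maps $E(e_k,y)$ onto $E(x,y)$, and $\Gamma(x,y)$ spans $E(x,y)$. The tensors $x\otimes y$ obtained in this way span $X\otimes X$. Consequently,
\[
L_i=\C\,\Gamma(e_i,e_i)\subset E_{[e_i,e_j]}.
\]

By (E) it follows that $\phi(P_k)L_i=0$ for all $k\neq i$. Each $E_{ab}$ lies in the ranges of $\phi(P_a)$ and $\phi(P_b)$, so $L_i\subset R$. A small rotation of $e_j,e_k$ in their plane keeps the basis regular and does not change $L_i$. Hence $\phi(P_z)L_i=0$ for all $z\in[e_j,e_k]$ close to $e_k$, and so $\phi(A)L_i=0$ for all $A\in B_s([e_j,e_k])$. Therefore $L_i$ is orthogonal to $E_{[e_j,e_k]}$, which contains $L_j$.

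Finally, $\Gamma(e_i,e_j)$ and $\Gamma(e_j,e_i)$ are nonzero and orthogonal, so $\Gamma(x,x)\neq0$ for some unit vector $x\in X$. This shows that $\phi(e_2e_1^*)\Pi$ is not identically zero. Thus generically all $L_i$ are nonzero, and $\dim R\geq n$. This is a contradiction.

{\sc Case II.} Suppose that all $V'$ are conjugate-linear. Then
\[
\phi(xz^*)E(x,y)=\phi(zy^*)E(x,y)=0
\]
whenever $x,y,z$ are orthonormal and $\dim E(x,y)=1$. For a regular basis take $V':[e_2,e_3]\to E(e_1,[e_2,e_3])$. The map $(y,z)\mapsto\phi(e_1z^*)V'y$ is conjugate-linear in both variables and vanishes on orthogonal pairs, so it is zero. Thus $\phi(e_1e_2^*)E_{12}=0$ as well.

Together with (E), this shows that for $x=e_1$ and $\eta=e_2^*$ the line $E_{12}$ consists of solutions $v$ of the system
\begin{equation}\label{E:sys}
\phi(xw^*)v=t(w^*x)v,\qquad\phi(w\eta)v=-s(\eta w)v\qquad(w\in H).
\end{equation}
Conversely, for any nonzero $x\perp y$ and $\eta=y^*$, every solution of \eqref{E:sys} lies in $E(x,y)$, as we see by taking $w=x$ and $w=y$.

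The coefficients of \eqref{E:sys} are linear in $x$ or in $\eta$. We regard them as functions on the quadric $Q=\{(x,\eta):\eta x=0\}\subset\C^{2n}$. The coordinate ring of a nondegenerate quadric cone in at least five variables is factorial \cite[Exercise II.6.5]{Har}. The solution space is one-dimensional on a dense subset of $Q$, hence also over the function field. So there is a polynomial solution $v(x,\eta)$ with coprime coordinates, and it is unique up to a constant factor. By uniqueness it is homogeneous in $x$ and in $\eta$. By coprimality its zeros form a subset of codimension at least 2 in the flag variety $\mathcal F=\{([x],[\eta]):\eta x=0\}$.

Consider the projective lines $\{([x],[y^*]):0\neq x\in X\}$ in $\mathcal F$, where $X$ is a plane orthogonal to $y$. The group $GL(H)$ acts transitively on these lines and on $\mathcal F$. So a dimension count shows that a dense open set of the lines avoids the zeros of $v$. Take such a line for which also $\dim E(X,y)=2$. On it we have $v(x,y^*)=\gamma(x)Vx$, where $\gamma$ is homogeneous, holomorphic and nowhere zero on $X\setminus\{0\}$. By Hartogs' theorem both $\gamma$ and $1/\gamma$ extend to $X$, so $\gamma$ is constant. Hence $v$ has degree 1 in $x$, and $\|v(x,y^*)\|/(\|x\|\|y\|)$ is constant on the line. By continuity it is constant on every line of this kind.

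The same argument with $V'$ applies to the lines on which $x$ is fixed, and shows that $v$ has degree 1 in $\eta$. Any two points of $\mathcal F$ are joined by a chain of lines of the two kinds. After multiplying $v$ by a constant, we therefore have $v(x,y^*)=U(xy^*)$, where $U:\slH\to K$ is linear and $\|UT\|=\|T\|$ for $T\in\mathcal N$. By Lemma~\ref{L:pol}, $U$ is an isometry. So $\dim K=n^2-1$ and $U$ is unitary.

For orthonormal $x,y$ and $T=xy^*$ the unit vector $UT$ lies in $E(x,y)$. Hence $\langle\phi(A)UT,UT\rangle=t\langle Ax,x\rangle-s\langle Ay,y\rangle$. By \eqref{E:form} and Lemma~\ref{L:pol}, we conclude that $U^*\phi(A)U=\Delta_t(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dim}]
The operator $\Delta_t(A)$ is a compression of the operator $T\mapsto tAT-sTA$ on $B(H)$, whose largest eigenvalue is $p(A)$. By \eqref{E:form} this value is attained on $\mathcal N$. So $M\circ\Delta_t=p$, and $\Delta_t$ is a preserver with parameter $t$. For larger $K$, add the direct summand $(t-s)\omega(A)I$ with any state $\omega$.

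Now let $\phi$ be a $d_v$-isometry with parameter $t$ and let $\dim K\leq n^2-1$. The map $\psi=\phi-f(\cdot)I$ satisfies
\[
M(\psi(A)-\psi(B))=p(A-B).
\]
So it is Lipschitz, and by Rademacher's theorem it is differentiable at some point. Its derivative $\psi'$ there is linear and satisfies $M\circ\psi'=p$. Lemma~\ref{L:rigid} shows that $\dim K=n^2-1$ and, if $n\geq4$, that $\psi'=U\Delta_t(\cdot)U^*$.

It remains to recover $\psi$ from $\psi'$. Let $x,y$ be orthonormal and put $A=P_x-P_y$. For $r>0$ let $v_r$ be a unit eigenvector of $\psi(rA)-\psi(-rA)$ for its largest eigenvalue $2r$. Put $g_r(B)=\langle(\psi(B)-\psi(0))v_r,v_r\rangle$. Since $g_r(B)-g_r(B')\leq p(B-B')$, we have $g_r(\pm rA)=\pm r$ and then
\[
r-p(rA-B)\leq g_r(B)\leq p(rA+B)-r.
\]
As $r\to\infty$, both bounds tend to $t\langle Bx,x\rangle-s\langle By,y\rangle$. So a limit point $v$ of the vectors $v_r$ satisfies
\[
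\langle(\psi(B)-\psi(0))v,v\rangle=t\langle Bx,x\rangle-s\langle By,y\rangle\qquad(B\in B_s(H)).
\]
Differentiating, we get $\langle\psi'(A)v,v\rangle=1$. The eigenspace of $\Delta_t(A)$ for its largest eigenvalue 1 is spanned by $xy^*$, so $v$ is a multiple of $U(xy^*)$. As $x,y$ were arbitrary, \eqref{E:form} and Lemma~\ref{L:pol} yield $\psi(B)-\psi(0)=U\Delta_t(B)U^*$ for all $B$.
\end{proof}

\begin{remark}\label{R:three}
Let $n=3$ and $1/2\leq t<1$. Let $\Theta_t(A)$ be the compression to $\slH$ of the operator
\[
T\mapsto AT+sTA-s(\tr A)T .
\]
Take $A$ diagonal with entries $\lambda_1\geq\lambda_2\geq\lambda_3$. The off-diagonal matrix units are eigenvectors of $\Theta_t(A)$, with the eigenvalues $t\lambda_i-s\lambda_j$ $(i\neq j)$. The entries of a diagonal unit vector of $\slH$ have squared modulus at most $2/3$. So the other two eigenvalues are at most
\[
(1+s)(2\lambda_1+\lambda_2)/3-s\tr A\leq t\lambda_1-s\lambda_3,
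\]
where we used $s\leq1/2$. Thus $M\circ\Theta_t=p$. For a rank-one projection $P$, the smallest eigenvalue of $\Theta_t(P)$ has multiplicity 3, while that of $\Delta_t(P)$ has multiplicity 2. Hence $\Theta_t$ does not have the form in Theorem~\ref{T:dim}. For $t<1/2$ one can use $-\Theta_{1-t}$.
\end{remark}

\section{An Open Problem}

Theorem~\ref{T:dim} leaves one critical case without a complete list of the preservers.

\smallskip
{\it Problem.} Let $\dim H=3$ and $\dim K=8$. Is every $d_v$-isometry from $B_s(H)$ to $B_s(K)$ with parameter $0<t<1$ obtained from $\Delta_t$, or from one of the maps in Remark~\ref{R:three}, by a unitary or antiunitary conjugation, a translation and a scalar valued perturbation?

\end{document}
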